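# The arithmetical strength of categorical models of Linear Logic with fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much arithmetic follows from the categorical axioms for least and greatest fixed points of formulas. An equation between primitive recursive functions holds in all Seely models of $\mu\mathsf{LL}$ exactly when it is provable in primitive recursive arithmetic. It holds in all Seely models with an idempotent exponential, or equivalently in all bicartesian closed categories with positive inductive and coinductive types, exactly when it is provable from $\Pi^1_2$-comprehension. The first result comes from building the relational model inside nonstandard models of $\Sigma_1$-induction. The second rests on our main construction, which extends Gödel's Dialectica interpretation, with decidable matrices, to arbitrary nested positive fixed points. It reduces $\Pi^1_2$-comprehension to the equational laws of initial algebras and final coalgebras.

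## I. Introduction

Least and greatest fixed points of formulas provide Linear Logic with data and codata. Baelde [3] studied the exponential-free system. Ehrhard and Jafarrahmani [7] added the exponentials and defined the *Seely models* of the resulting logic $\mu\mathsf{LL}$, in which fixed points are initial algebras and final coalgebras. The intuitionistic counterpart of this notion goes back to Loader [14] and Clairambault [4]. It consists of bicartesian closed categories with the same kind of fixed points, which we call *$\mu$-closed*.

A notion of model is also a theory of equality of programs. Here that theory contains an induction principle, namely the uniqueness of the morphism out of an initial algebra. We ask how strong this principle is.

For System T the answer is Gödel's theorem [10]: Peano arithmetic reduces to the quantifier-free theory of T. For positive fixed points, Curzi and Das [5] proved that the *representable* functions are the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$. This tells us which programs can be written. It does not tell us what the axioms prove about them.

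We obtain two exact answers. Let $p$ and $q$ be primitive recursive function symbols.

- The equation $p=q$ holds in all Seely models iff it is provable in $\mathsf{PRA}$ (Theorem 5).
- It holds in all $\mu$-closed categories iff it holds in all Seely models with invertible digging iff it is provable in $\Pi^1_2\text{-}\mathsf{CA}_0$ (Theorem 15).

The hard direction follows from a more general result, Theorem 13. Over *any* $\mu$-closed category, add classical logic, full induction, and nested inductive definitions of predicates on all types. The resulting theory proves no new equation between integer-valued morphisms, and its existential theorems with decidable matrix and integer witness are witnessed by morphisms.

The proof uses Dialectica spaces. Such a space has a type $U$ of witnesses, a type $X$ of challenges, and a Boolean test on $U\times X$. Like a totality space of [7], it refines an object of a simpler model. In [7] the refinement of a fixed point is supplied by the Knaster–Tarski theorem. That theorem is unavailable here, since tests are programs and do not form a complete lattice. Moreover $U$ and $X$ depend contravariantly on each other, so a challenge cannot simply be folded into a truth value: the witness needs the original subchallenges as inputs. We show that the fixed point equation for the test nevertheless has a *unique* solution. Coinduction then follows from uniqueness.

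*a) Outcome:* Gödel's theorem extends from System T to positive inductive and coinductive types, with $\Pi^1_2\text{-}\mathsf{CA}_0$ in place of Peano arithmetic. We also clarify the comparison with Loader's models raised in [7]. The $\mu$-closed categories are exactly the categories of coalgebras of idempotent Seely models. General Seely models are far weaker: their axioms do not even imply that Ackermann's function commutes with weakening.

*b) Related work:* Howard [12] gave a functional interpretation of a constructive theory of inductive definitions. The classical case was posed as a problem in [1, §9.8]. Avigad and Towsner [2] treated $\mathsf{ID}_1$ and its iterations, using an intermediate theory with number quantifiers and a subsequent cut-elimination. Our interpretation is direct, uses different types, and covers interleaved fixed points. Bar recursion and polymorphism interpret all of second-order arithmetic, using stronger calculi (see [1]).

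Like [5], we use Möllerfeld's theorem [16] on the arithmetical $\mu$-calculus. Its double negation translation is due to Tupailo [22]. Dialectica spaces are de Paiva's [6]. The treatment of mixed variance through $\mathcal C\times\mathcal C^{op}$ is Freyd's [9], and the PER model of inductive types is studied in [14]. Liftings of fixed points to categories of predicates are developed in [8], [21], and fixed points of polynomial functors on containers in [19].

*c) Notations:* We write an object for its identity morphism. In a cartesian closed category we use the typed $\lambda$-calculus, and an equation between open terms means an equation between morphisms. The routine proofs are in the Appendix.

## II. Categorical models of fixed points

### A. Seely models

A Seely model [7, §II-F] is a Seely category $\mathcal L$ with a class of strong functors $\mathcal L^n\to\mathcal L$. The class contains the constants, the projections, $\otimes$, $\&$ and $!$. It is closed under composition, De Morgan duality and parametrized final coalgebras, which must exist. Initial algebras are obtained by duality. We do not require their structure maps to be identities.

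In [7, §II-D, II-E] a strength is constructed for each of these operations in an arbitrary Seely category. So to obtain a Seely model it suffices to exhibit a class of *plain* functors with these closure properties. One then takes the strong functors generated by the operations.

### B. $\mu$-closed categories

A *$\mu$-closed category* is a bicartesian closed category $\mathcal C$ with a class of *definable* functors $(\mathcal C^{op})^m\times\mathcal C^n\to\mathcal C$. The class contains the constants, the projections, sum, product and function space, and is closed under composition. In each covariant argument, a definable functor must have initial algebras and final coalgebras, and the resulting functors of the other arguments must be definable. We put $N=\mu X.\,1+X$ and $2=1+1$.

Let $\mathcal D=\mathcal C\times\mathcal C^{op}$. A morphism $(f,g):(V,Y)\to(V',Y')$ consists of $f:V\to V'$ and $g:Y'\to Y$. An endofunctor $F$ of $\mathcal D$ has two components, acting as
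$$F^+(f,g):F^+(V,Y)\to F^+(V',Y'),\qquad F^-(f,g):F^-(V',Y')\to F^-(V,Y).$$
We call $F$ definable when both components are, and similarly for several arguments. The next lemma is an instance of Bekić's.

**Lemma 1.** *A definable endofunctor $F$ of $\mathcal D$ has a final coalgebra*
$$\mathsf{out}:U\to F^+(U,X),\qquad \mathsf{in}:F^-(U,X)\to X,$$
*such that $(X,\mathsf{in})$ is an initial algebra of $F^-(U,\_)$. It depends definably on parameters.*

### C. Idempotent exponentials

A Seely model is *idempotent* if its digging is invertible. Write $\mathcal L^!$ for the Eilenberg–Moore category of $!$, and $\iota=\mu\zeta(1\oplus\zeta)$.

**Proposition 2.** *If $\mathcal L$ is an idempotent Seely model, then $\mathcal L^!$ is a full subcategory of $\mathcal L$ and is $\mu$-closed, with $N=\iota$. Up to equivalence, every $\mu$-closed category arises in this way.*

### D. Arithmetic

We use the following known facts.

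**(A1)** In a cartesian category with a parametrized natural numbers object, the primitive recursive function symbols have canonical interpretations. All equations provable in $\mathsf{PRA}$ hold [11], [20].

**(A2)** In a Seely model, $\iota$ is a commutative comonoid whose weakening $\mathsf w$ and contraction are defined by iteration. It is a parametrized natural numbers object in the cartesian category of commutative comonoids (see [17]). Indeed, uniqueness of iteration shows that iterating comonoid morphisms gives a comonoid morphism.

Each primitive recursive symbol therefore denotes a morphism $\iota^{\otimes k}\to\iota$, which is the interpretation of a $\mu\mathsf{LL}$ proof.

**(A3)** $\mathsf I\Sigma_1$ is $\Pi^0_2$-conservative over $\mathsf{PRA}$, and its $\Pi^0_2$ theorems have primitive recursive witnesses [18].

The theory $\mu\mathsf{PA}$ extends Peano arithmetic with a predicate $\mu Yx.\varphi$ for each formula $\varphi$ positive in $Y$. The formula $\varphi$ may have parameters and may contain further fixed points. The closure axioms, leastness schemes and numerical induction apply to the whole language.

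**(A4)** $\mu\mathsf{PA}$ and $\Pi^1_2\text{-}\mathsf{CA}_0$ prove the same arithmetical sentences ([16], see also [5]).

## III. Sets and relations in a model of $\mathsf I\Sigma_1$

### A. $\mathbf{Rel}(M)$ as a model of $\mathsf{LL}$

Let $M\models\mathsf I\Sigma_1$. In this section *finite* means coded in $M$, and $\Sigma_1$ definitions may have parameters. Recall that $M$ satisfies $\Sigma_1$-collection.

The objects of $\mathbf{Rel}(M)$ are the $\Sigma_1$ subsets of $M$, and its morphisms are the $\Sigma_1$ relations. We define the connectives and structural morphisms as in [7, §III-A], using coded pairs and finite multisets. These definitions are $\Sigma_1$ by collection. The Seely equations use only elementary properties of finite multisets and finite choice for $\Sigma_1$ formulas. Hence $\mathbf{Rel}(M)$ is a Seely category.

### B. Effective functors and their fixed points

An operator $\Theta$ on $\Sigma_1$ sets is *effective* if, for some $\Sigma_1$ relation $W$,
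$$a\in\Theta(E)\iff W(d,a)\text{ for some finite }d\subseteq E.$$
The definition for several arguments is the same.

A *derivation* for $\Theta$ is a finite sequence in which each entry belongs to $\Theta$ of the set of earlier entries. The set of derivable elements is $\Sigma_1$. It is closed under $\Theta$, since finitely many derivations can be collected and concatenated. By $\Sigma_1$-induction along a derivation, it is included in every $\Sigma_1$ set closed under $\Theta$. So it is the least $\Sigma_1$ fixed point of $\Theta$.

A functor on $\mathbf{Rel}(M)$ is *effective* if its action on graphs of morphisms is given by one effective operator. Its action on objects is then effective too, because $F(\mathrm{Id}_E)=\mathrm{Id}_{F(E)}$.

**Lemma 3.** *Let $F$ be an effective endofunctor and $Z$ its least fixed point on objects. Then $(Z,\mathrm{Id})$ is a final coalgebra. The morphism to it from a coalgebra $t:E\to F(E)$ is the least fixed point of $\Theta(e)=F(e)\,t$.*

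*Proof.* The operator $\Theta$ is effective and $E\times Z$ is closed under it. Its least fixed point $e$ is therefore a coalgebra morphism. Let $e'$ be another one, so that $e\subseteq e'$. We must prove the converse inclusion using only $\Sigma_1$-induction.

Let $(a,b)\in e'$. Take a derivation $b_0,\dots,b_l=b$ of $b\in Z$, and put $Z_j=\{b_i\mid i<j\}$. Since $b_j\in F(Z_j)$, every pair $(a',b_j)\in e'$ belongs to
$$\mathrm{Id}_{F(Z_j)}\,F(e')\,t=\Theta(\mathrm{Id}_{Z_j}\,e').$$
It thus follows in one step from finitely many pairs of $e'$ with second components in $Z_j$.

For $k\le l+1$, consider the statement that $(a,b)$ has a $\Theta$-derivation from a finite set of hypotheses $d\subseteq e'$ with second components in $Z_{l+1-k}$. This statement is $\Sigma_1$ and holds for $k=0$. It passes from $k$ to $k+1$ by the preceding paragraph and collection. For $k=l+1$ the set $d$ is empty, so $(a,b)\in e$. ∎

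**Theorem 4.** *$\mathbf{Rel}(M)$ is a Seely model. For each proof $\pi$ there is a $\Sigma_1$ formula $\delta_\pi$, independent of $M$, which defines its interpretation.*

*Proof.* Constants, projections, $\otimes$, $\&$ and $!$ are effective. Effective functors are closed under duality, and under composition by collection. By Lemma 3, $(\nu F)(\vec f)$ is the least solution of $e=F(\vec f,e)$. A derivation uses only a finite part of $\vec f$, so $\nu F$ is effective.

All constructions used to interpret a proof are given by fixed $\Sigma_1$ definitions. This includes the strengths of fixed points, which are coalgebra morphisms. ∎

### C. The equations of Seely models

A proof of $\iota\multimap\iota$ *represents* a function if its interpretation in the ordinary relational model is the graph of that function.

**Theorem 5.**

1. *If $\pi$ and $\pi'$ are equal in all Seely models, then $\mathsf I\Sigma_1$ proves $\delta_\pi\leftrightarrow\delta_{\pi'}$.*
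2. *An equation between primitive recursive symbols holds in all Seely models iff $\mathsf{PRA}$ proves it.*
3. *A function is represented by a proof $\pi$ satisfying $\mathsf w\,\pi=\mathsf w$ in all Seely models iff it is primitive recursive.*

*Proof.* Statement 1 follows from Theorem 4 and the completeness of first-order logic.

In $\mathbf{Rel}(M)$ the object $\iota$ is the set of numerals, which we identify with $M$. By uniqueness of iteration, a primitive recursive symbol denotes its graph in $M$, and $\mathsf w$ denotes $M\times\{*\}$. So $\mathsf w\,\pi=\mathsf w$ says that $\forall x\exists y\,\delta_\pi(x,y)$. The left-to-right implications in 2 and 3 now follow from 1 and (A3). The converses follow from (A1) and (A2). ∎

## IV. Dialectica spaces

Fix a $\mu$-closed category $\mathcal C$. Equations in $\mathcal C$ may be proved by cases on a term of sum type. In particular each $\mathcal C(I,2)$ is a Boolean algebra, whose order we write $\le$.

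### A. Basic definitions

A *space over $I$* is a triple $A=(U,X,\alpha)$ with $\alpha:I\times U\times X\to2$. We call $\alpha$ a *test* on $(U,X)$. A *morphism* from $A$ to $B=(V,Y,\beta)$ is a morphism $(f,g)$ of $\mathcal D$ such that
$$\alpha(i,u,g\,y)\le\beta(i,f\,u,y).$$
It is *exact* if equality holds. This defines a category $\mathbf G(I)$. The maps $f$ and $g$ do not depend on $i$.

Extend $\alpha$ to a test $\alpha^?$ on $(U,1+X)$ by giving it the value true on the extra point $*$. Define
$$\begin{aligned}
A\multimap B&=\bigl(V^U\times X^Y,\ U\times Y,\ \ \alpha(i,u,g\,y)\Rightarrow\beta(i,f\,u,y)\bigr),\\
!A&=\bigl(U,\ (1+X)^U,\ \ \alpha^?(i,u,\xi\,u)\bigr),\\
\langle A\rangle&=\bigl(U^I,\ X^I,\ \ \alpha(i,u\,i,x\,i)\bigr),\\
\forall_JA&=\bigl(U^J,\ J\times X,\ \ \alpha(i,j,u\,j,x)\bigr).
\end{aligned}$$
In the first line the witness is $(f,g)$ and the challenge is $(u,y)$. In the last line $A$ lies over $I\times J$. For $t:J\to I$, the space $t^*A$ is obtained by composing the test with $t$. For $p:I\to2$ we put $[p]=(1,1,p)$.

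### B. Variable spaces and their fixed points

A *variable space* is a functor $\Phi$ from a finite product of categories $\mathbf G(I)$ and $\mathbf G(I)^{op}$ to some $\mathbf G(J)$ which

- lies over a definable functor on $\mathcal D$, and
- preserves exact morphisms.

Variable spaces are closed under composition.

**Lemma 6.** *Constants, projections, $\multimap$, $!$, $\langle\_\rangle$, $\forall_J$ and $t^*$ are variable spaces.*

Let $\Phi:\mathbf G(I)\to\mathbf G(I)$ be a variable space over $F$, and take $(U,X,\mathsf{out},\mathsf{in})$ from Lemma 1. We write $\Phi\gamma$ for the test of $\Phi(V,Y,\gamma)$. It is monotone in $\gamma$, because $\gamma\le\gamma'$ means that the identity of $(V,Y)$ is a morphism.

Given $h:V\to U$ and $s:V\to F^+(V,X)$, define an operation $\Psi$ on the tests on $(V,X)$ by
$$(\Psi\gamma)(i,v,\mathsf{in}\,z)=(\Phi\gamma)\bigl(i,\ s\,v,\ F^-(h,X)\,z\bigr).\tag{1}$$
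This is a definition since $\mathsf{in}$ is invertible. The operation $\Psi$ is monotone.

**Lemma 7.** *For every test $\delta$ on $(V,X)$, the equation $\gamma=\delta\vee\Psi\gamma$ has exactly one solution. In particular $\Psi$ has exactly one fixed point. This fixed point lies above every $\beta$ such that $\beta\le\Psi\beta$.*

*Proof.* We make the unknown test part of the challenge. Put $P=2^{I\times V}$, and let $\varepsilon$ be the test on $(V,X\times P)$ given by $\varepsilon(i,v,(x,p))=p(i,v)$.

A test $\gamma$ on $(V,X)$ has a transpose $\hat\gamma:X\to P$. Put $m=\langle X,\hat\gamma\rangle:X\to X\times P$. Then
$$(V,m):(V,X\times P,\varepsilon)\to(V,X,\gamma)$$
is exact. So is its image under $\Phi$, which means that
$$(\Phi\varepsilon)(i,w,F^-(V,m)\,z')=(\Phi\gamma)(i,F^+(V,m)\,w,z').$$

Substitute $w=F^+(V,\pi_1)(s\,v)$ and $z'=F^-(h,X)\,z$. Since $\pi_1m$ is the identity, $F^+(V,m)\,w=s\,v$. By functoriality of $F^-$ we obtain
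$$(\Psi\gamma)(i,v,\mathsf{in}\,z)=(\Phi\varepsilon)\bigl(i,\ F^+(V,\pi_1)(s\,v),\ F^-(h,X\times P)(F^-(U,m)\,z)\bigr).$$
Also $z=F^-(U,\pi_1)(F^-(U,m)\,z)$. Hence the equation $\gamma=\delta\vee\Psi\gamma$ takes the form
$$\hat\gamma\circ\mathsf{in}=r\circ F^-(U,m)$$
for a morphism $r:F^-(U,X\times P)\to P$ *which does not depend on $\gamma$*.

This is a primitive recursion, or paramorphism [15]. It says that $m$ is an algebra morphism from $(X,\mathsf{in})$ to
$$\bigl(X\times P,\ \langle\mathsf{in}\circ F^-(U,\pi_1),\,r\rangle\bigr).$$
By Lemma 1 there is exactly one such algebra morphism. Its first component is an algebra endomorphism of $X$, hence the identity. This proves the first assertion, and $\delta=\mathrm{false}$ gives the second.

Finally suppose $\beta\le\Psi\beta$, and let $\gamma=\beta\vee\Psi\gamma$. Then $\beta\le\gamma$, so $\beta\le\Psi\beta\le\Psi\gamma$. Therefore $\gamma=\Psi\gamma$, and $\gamma$ is the unique fixed point. ∎

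**Theorem 8.** *Every variable space has a final coalgebra in each covariant argument. The resulting functor of the other arguments is again a variable space.*

*Proof.* Fix the other arguments and use the notation above. Lemma 7, with $V=U$, $h$ the identity and $s=\mathsf{out}$, gives a test $\alpha$ such that
$$\alpha(i,u,\mathsf{in}\,z)=(\Phi\alpha)(i,\mathsf{out}\,u,z).$$
So $A=(U,X,\alpha)$ is a $\Phi$-coalgebra whose structure map is an exact isomorphism.

Let $(f,g):B\to\Phi(B)$ be a coalgebra, with $B=(V,Y,\beta)$. In $\mathcal D$ there is a unique $(h,k):(V,Y)\to(U,X)$ such that
$$\mathsf{out}\circ h=F^+(h,k)\circ f,\qquad k\circ\mathsf{in}=g\circ F^-(h,k).$$
We have to show that it is a morphism of spaces. On $(V,X)$ define the tests
$$\beta'(i,v,x)=\beta(i,v,k\,x),\qquad\alpha'(i,v,x)=\alpha(i,h\,v,x).$$
Our goal is $\beta'\le\alpha'$. The morphisms $(V,k):B\to(V,X,\beta')$ and $(h,X):(V,X,\alpha')\to A$ are exact, and so are their images under $\Phi$.

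Define $\Psi$ by (1), using this $h$ and $s=F^+(V,k)\circ f$. Omitting $i$, we have
$$\begin{aligned}
\beta'(v,\mathsf{in}\,z)&=\beta\bigl(v,\ g(F^-(h,k)\,z)\bigr)\\
&\le(\Phi\beta)\bigl(f\,v,\ F^-(V,k)(F^-(h,X)\,z)\bigr)\\
&=(\Phi\beta')\bigl(s\,v,\ F^-(h,X)\,z\bigr),\\[1ex]
\alpha'(v,\mathsf{in}\,z)&=(\Phi\alpha)\bigl(F^+(h,X)(s\,v),\ z\bigr)\\
&=(\Phi\alpha')\bigl(s\,v,\ F^-(h,X)\,z\bigr).
\end{aligned}$$
Thus $\beta'\le\Psi\beta'$ and $\alpha'=\Psi\alpha'$. Lemma 7 gives $\beta'\le\alpha'$, so $A$ is final. If $(f,g)$ is exact, then $\beta'=\Psi\beta'$. In that case $\beta'=\alpha'$ and $(h,k)$ is exact.

Now let $a:C\to C'$ be a morphism of parameters. Its image under $\nu\Phi$ is the coalgebra morphism induced by
$$\nu\Phi(C)\to\Phi(C,\nu\Phi(C))\to\Phi(C',\nu\Phi(C)).$$
So $\nu\Phi$ lies over $\nu F$. When $a$ is exact this coalgebra is exact, and hence so is $\nu\Phi(a)$. ∎

### C. Entailment

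Logical consequence is more liberal than the existence of a morphism. Write $A\vdash B$ if there are $f:I\times U\to V$ and $g:I\times U\times Y\to1+X$ such that
$$\alpha^?(i,u,g(i,u,y))\le\beta(i,f(i,u),y).$$
This is Gödel's clause for implication, with $*$ in place of a default challenge. Every morphism gives an entailment. Put
$$A\to B={!A}\multimap B,\qquad\bot=[\mathrm{false}],\qquad\neg A=A\to\bot.$$
A space $A$ is *valid* if $[\mathrm{true}]\vdash A$, and *stable* if $\neg\neg A\vdash A$.

**Lemma 9.** *The spaces over $I$, preordered by $\vdash$, have finite meets and the implication $\to$. Reindexing along $I\times J\to I$ has the right adjoint $\forall_J$ and a left adjoint $\exists_J$. All these operations commute with reindexing. Moreover $[p]\to[q]\dashv\vdash[p\Rightarrow q]$.*

The variable space $A^\flat=\langle{!A}\rangle$ converts entailments into morphisms.

**Lemma 10.** *We have $A\dashv\vdash A^\flat$. If $A\vdash B$, there is a morphism $A^\flat\to B^\flat$.*

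### D. Interpreting classical logic with fixed points

*1) Syntax:* The sorts of the theory $\mu\mathsf{PA}(\mathcal C)$ are the objects of $\mathcal C$, and its terms are the morphisms. We identify a context with the product $\Gamma$ of its sorts. The formulas in context $\Gamma$ are
$$\varphi,\psi::=p\ \mid\ Y(s)\ \mid\ \varphi\to\psi\ \mid\ \forall x^J\varphi\ \mid\ (\nu Yx^I.\psi)(s),$$
where $p:\Gamma\to2$, $s:\Gamma\to I$, and $Y$ occurs only positively in the body of $\nu$. The other connectives are defined classically, with $\mu Yx.\psi=\neg\nu Yx.\neg\psi[\neg Y/Y]$.

The theory consists of classical many-sorted logic and the following axioms:

- the atom true, and $(p\Rightarrow q)\leftrightarrow(p\to q)$;
- for all formulas, induction on $N$ and Leibniz's law for the primitive recursive equality test $\mathsf{eq}:N\times N\to2$;
- unfolding, $(\nu Yx.\psi)(x)\to\psi[\nu Yx.\psi/Y]$;
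- coinduction, $\forall x(\theta\to\psi[\theta/Y])\to\forall x(\theta\to(\nu Yx.\psi)(x))$.

Terms which are equal in $\mathcal C$ are identical in this syntax. By (A1), the theory contains $\mu\mathsf{PA}$.

*2) Interpreting formulas:* A valuation $\rho$ in context $\Gamma$ assigns a space over $\Gamma\times I$ to each predicate variable of sort $I$. We leave reindexing along projections implicit. The space $[\![\varphi]\!]_\rho$ over $\Gamma$ is defined by
$$[\![p]\!]_\rho=[p],\qquad[\![Y(s)]\!]_\rho=\langle\Gamma,s\rangle^*\rho(Y),$$
by the operations of Lemma 9 for $\to$ and $\forall$, and by
$$[\![(\nu Yx.\psi)(s)]\!]_\rho=\langle\Gamma,s\rangle^*K,\qquad K=\nu Z.\,\psi(Z)^\flat.\tag{2}$$
Here $Z$ ranges over $\mathbf G(\Gamma\times I)$, and $\psi(Z)$ abbreviates $[\![\psi]\!]_{\rho,Y\mapsto Z}$.

Give each predicate variable one argument for its positive occurrences and another for its negative occurrences. By Lemma 6 and Theorem 8, each formula is then interpreted by a variable space. In particular the final coalgebra in (2) exists.

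**Lemma 11.** *Let $\varphi$ be a formula in context $\Gamma$ and let $H$ be a space over $\Gamma$.*

*(a) For $t:\Gamma'\to\Gamma$, we have $[\![\varphi[t]]\!]_{t^*\rho}\dashv\vdash t^*[\![\varphi]\!]_\rho$.*

*(b) Suppose that $H\wedge\rho(Y)\vdash\rho'(Y)$ for each $Y$ occurring positively, and $H\wedge\rho'(Y)\vdash\rho(Y)$ for each $Y$ occurring negatively. Then $H\wedge[\![\varphi]\!]_\rho\vdash[\![\varphi]\!]_{\rho'}$.*

*(c) If all $\rho(Y)$ are stable, so is $[\![\varphi]\!]_\rho$.*

*(d) In case (2), $K\dashv\vdash\psi(K)$, and $H\wedge G\vdash\psi(G)$ implies $H\wedge G\vdash K$ for every space $G$ over $\Gamma\times I$.*

*Proof.* We use induction on the size of $\varphi$. Lemma 9 handles every case except (2). There $K\cong\psi(K)^\flat$, so $K\dashv\vdash\psi(K)$ by Lemma 10.

Suppose $G\vdash\psi(G)$. Then $G\vdash\psi(G^\flat)$ by Lemma 10 and (b) for $\psi$. Lemma 10 now gives a coalgebra $G^\flat\to\psi(G^\flat)^\flat$, and finality gives a morphism $G^\flat\to K$. Hence
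$$G\vdash\psi(G)\quad\text{implies}\quad G\vdash K.\tag{3}$$

Next let $H$ lie over $\Gamma\times W$ and $G$ over $\Gamma\times W\times I$, for any object $W$. We claim that
$$H\wedge G\vdash\psi(G)\quad\text{implies}\quad H\wedge G\vdash K.\tag{4}$$
Put $G'=\exists_W(H\wedge G)$, so that $H\wedge G\vdash G'$. By (b) and (a) for $\psi$, the premise gives $H\wedge G\vdash\psi(G')$, whose right side does not depend on $W$. Thus $G'\vdash\psi(G')$, and (3) applies. Taking $W=1$ proves (d).

For (b), we have $H\wedge K_\rho\vdash\psi_{\rho'}(K_\rho)$ by unfolding and (b) for $\psi$. Then (d) gives $H\wedge K_\rho\vdash K_{\rho'}$.

For (c), the induction hypothesis gives
$$\neg\neg K\vdash\neg\neg\psi(K)\vdash\neg\neg\psi(\neg\neg K)\vdash\psi(\neg\neg K),$$
so $\neg\neg K\vdash K$ by (3).

For (a), let $K'$ be the fixed point attached to $\varphi[t]$. By (a) for $\psi$ we have $t^*K\vdash\psi[t](t^*K)$, so $t^*K\vdash K'$. For the converse apply (4) with $W=\Gamma'$, $G=K'$ and $H=\forall_I(G\to\psi(G))$. Reindex the conclusion along $\langle t,\Gamma'\rangle:\Gamma'\to\Gamma\times\Gamma'$. By (a) for $\psi$, the space $H$ becomes equivalent to $\forall_I(K'\to\psi[t](K'))$, which is valid. Hence $K'\vdash t^*K$. ∎

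**Lemma 12.** *Induction on $N$ and Leibniz's law for $\mathsf{eq}$ are valid for all spaces.*

*3) Interpreting proofs:* We can now extend Gödel's theorem.

**Theorem 13.** *Let $\mathcal C$ be a $\mu$-closed category and $J$ any of its objects.*

1. *If $\mu\mathsf{PA}(\mathcal C)$ proves $\forall x^J\exists y^N\,p(x,y)$, there is $f:J\to N$ such that $p(x,f\,x)=\mathrm{true}$ in $\mathcal C$.*
2. *If it proves $\forall x^J\,\mathsf{eq}(f\,x,g\,x)$ for morphisms $f,g:J\to N$, then $f=g$.*

*Proof.* First, $[\![\varphi[\theta/Y]]\!]_\rho\dashv\vdash[\![\varphi]\!]_{\rho,Y\mapsto[\![\theta]\!]_\rho}$, by induction on $\varphi$. This uses Lemma 11(a) and (b). In the fixed point case, (d) shows that both sides are greatest fixed points of equivalent operations.

It follows that every theorem is valid under every stable valuation. Lemma 9 gives minimal logic and the axioms on atoms. Lemma 11(c) gives classical logic, Lemma 11(d) gives the fixed point axioms, and Lemma 12 gives the rest.

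In case 1, the theorem is $\neg\forall y\,\neg p$ in context $J$. Its validity means $(1,N,\neg p)\vdash\bot$. So there is $g:J\to1+N$ with $(\neg p)^?(x,g\,x)=\mathrm{false}$. Let $f$ be $g$ with $*$ replaced by $0$. By cases on $g\,x$, we have $\neg p(x,f\,x)\le(\neg p)^?(x,g\,x)$, as required.

In case 2, validity gives $\mathsf{eq}(f\,x,g\,x)=\mathrm{true}$. By (A1),
$$(\text{if }\mathsf{eq}(m,n)\text{ then }m\text{ else }n)=n.\tag{5}$$
Substituting $f\,x$ for $m$ and $g\,x$ for $n$ gives $f=g$. ∎

### E. The equations of $\mu$-closed categories

The converse bound comes from partial equivalence relations (PERs).

**Proposition 14.** *For each $M\models\mu\mathsf{PA}$ there is a $\mu$-closed category $\mathbf{Per}(M)$ in which the morphisms $1\to N$ correspond to the elements of $M$, and the primitive recursive symbols act on them as in $M$.*

**Theorem 15.** *For primitive recursive symbols $p$ and $q$, the following are equivalent.*

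1. *$\Pi^1_2\text{-}\mathsf{CA}_0$ proves $\forall\vec x\ p(\vec x)=q(\vec x)$.*
2. *$p=q$ holds in every $\mu$-closed category.*
3. *$p=q$ holds in every idempotent Seely model.*

*Proof.* Proposition 2 gives the equivalence of 2 and 3. By (A4), statement 1 is equivalent to provability in $\mu\mathsf{PA}$, which implies 2 by Theorem 13. Conversely, 2 and Proposition 14 show that the equation holds in every model of $\mu\mathsf{PA}$. ∎

### F. Examples

*1) Consistency statements:* Let $c(x)$ be $1$ if $x$ codes a contradiction in $\Pi^1_1\text{-}\mathsf{CA}_0$, and $0$ otherwise. Since $\Pi^1_2\text{-}\mathsf{CA}_0$ proves this theory consistent, $c=0$ holds in every $\mu$-closed category.

By the second incompleteness theorem, some $M\models\mathsf I\Sigma_1$ has an element $m$ with $c(m)=1$. It gives a comonoid morphism $m:1\to\iota$ in $\mathbf{Rel}(M)$. Consider a functor from the commutative comonoids of $\mathbf{Rel}(M)$ to a $\mu$-closed category, preserving finite products and the integers with zero and successor. It preserves $c$, by uniqueness of recursion, so $0=1$ in its target. Thus a Seely model cannot in general be mapped to a nondegenerate $\mu$-closed category compatibly with its integers.

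*2) Ackermann's function:* It is represented by a proof $\pi$ which iterates at type $!(\iota\multimap\iota)$. This proof is total in the model $\mathbf{Nuts}$ of [7]. By Theorem 5 there is nevertheless a Seely model in which $\mathsf w\,\pi\ne\mathsf w$, and the same holds for every other proof representing this function.

*3) One inductive definition:* The interpretation is also sharp for classical $\mathsf{ID}_1$. Besides the bicartesian closed structure and $N$, it needs the conclusion of Lemma 1 only for functors built from $0$, $1$, $N$, sums, products and function spaces. In the proof of Proposition 14, the pair $(U,X)$ of such a functor is given by a single positive arithmetical induction. This part of the PER model therefore exists over every model of $\mathsf{ID}_1$. So the restricted equational calculus proves exactly the primitive recursive equations of $\mathsf{ID}_1$.

## V. Conclusion and further work

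The same universal properties yield $\mathsf{PRA}$ in the linear setting and $\Pi^1_2\text{-}\mathsf{CA}_0$ in the cartesian one. The relational model explains the gap. It satisfies uniqueness of iteration even over a model of arithmetic in which some programs diverge. In a $\mu$-closed category, tests form a Boolean algebra, and Lemma 7 then turns uniqueness into coinduction.

Our two exact characterizations concern primitive recursive equations. For arbitrary linear proofs we have only the necessary condition of Theorem 5(1). In the cartesian case, Theorem 13 allows arbitrary source types but only numerical targets. We have not described equality in either free model at all types. Nor do we know whether the condition of Theorem 5(1) is sufficient for all proofs of $\iota\multimap\iota$.

## VI. Appendix

### A. Proof of Lemma 1

Put $L(V)=\mu X.F^-(V,X)$, which is definable and contravariant in $V$. Then $V\mapsto F^+(V,L(V))$ is definable and covariant. Let $U$ be its final coalgebra and put $X=L(U)$. The assertions about initiality and parameters hold by construction.

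Let $(f,g)$ be an $F$-coalgebra on $(V,Y)$, and let $k_0:L(V)\to Y$ be the algebra morphism to $(Y,g)$. Given $h:V\to U$, the equation $k\circ\mathsf{in}=g\circ F^-(h,k)$ has the unique solution $k=k_0\circ L(h)$, by initiality. For this $k$, the equation $\mathsf{out}\circ h=F^+(h,k)\circ f$ says that $h$ is a coalgebra morphism from $(V,F^+(V,k_0)\circ f)$ to $U$. There is exactly one such $h$. ∎

### B. Proof of Proposition 2

For an idempotent comonad, $\mathcal L^!$ is the full subcategory $\mathcal C$ of objects whose dereliction is invertible. It contains every $!A$ and is closed under retracts. It has products $\otimes$ and coproducts $\oplus$ [7, §II-C]. Since it is coreflective, it has function spaces $!(P\multimap Q)$.

Call definable the functors $(\vec P;\vec Q)\mapsto\Phi(\vec P^\perp,\vec Q)$ with values in $\mathcal C$, where $\Phi$ belongs to the Seely model. They include the required basic functors and are closed under composition. Form in $\mathcal L$ the initial algebra or the final coalgebra of $!\Phi$ in a covariant argument. By Lambek's lemma it lies in $\mathcal C$. Since $\mathcal C$ is full and $!\Phi\cong\Phi$ on $\mathcal C$, it has the required universal property there.

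Iteration gives a section $\iota\to{!\iota}$ of dereliction. Hence $\iota$ lies in $\mathcal C$ and is its natural numbers object. By uniqueness of iteration, its comonoid structure in $\mathcal C$ is the one of (A2). So the two interpretations of primitive recursive symbols agree.

Conversely let $\mathcal C$ be $\mu$-closed. The category $\mathcal D$ is $*$-autonomous (see [13]), with
$$(U,X)^\perp=(X,U),\qquad(U,X)\otimes(V,Y)=(U\times V,\ X^V\times Y^U).$$
It has finite products, with $(U,X)\,\&\,(V,Y)=(U\times V,X+Y)$. The embedding $U\mapsto(U,1)$ of $\mathcal C$ is full, faithful and strong symmetric monoidal, and the first projection is its right adjoint. So $\mathcal D$ is a Seely category with the idempotent exponential $!(U,X)=(U,1)$, and $\mathcal D^!\simeq\mathcal C$. By Lemma 1, the definable functors have the closure properties of Section II-A. ∎

### C. Proof of Lemma 6

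The underlying functors are definable by inspection. Let $(a,b):A'\to A$ and $(c,d):B\to B'$ be morphisms. Their image under $\multimap$ sends a witness $(f,g)$ to $(cfa,bgd)$, and a challenge $(u',y')$ back to $(a\,u',d\,y')$. The required inequality follows from
$$\alpha'(u',bgd\,y')\le\alpha(a\,u',gd\,y'),\qquad\beta(fa\,u',d\,y')\le\beta'(cfa\,u',y').$$

The image of $(f,g)$ under $!$ is $(f,\ \xi\mapsto(1+g)\circ\xi\circ f)$. Its inequality is checked by cases on $\xi(f\,u)$. For $\langle\_\rangle$, $\forall_J$ and $t^*$, the inequality is a substitution instance of the given one. In each case, equalities give equalities. ∎

### D. Proof of Lemma 9

We omit the index $i$. Entailments $(f,g):A\vdash B$ and $(f',g'):B\vdash C$ compose as follows. The forward map is $f'f$. On $(u,z)$, the backward map returns $*$ if $g'(f\,u,z)=*$, and $g(u,y)$ if $g'(f\,u,z)=y$.

The top element is $[\mathrm{true}]$. The meet $A\wedge B$ lies on $(U\times V,X+Y)$, and its test is $\alpha$ or $\beta$ according to the summand.

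An entailment $C\vdash A\to B$ supplies one optional challenge for $C$ and one for $A$. An entailment $C\wedge A\vdash B$ supplies a single optional challenge, for one of the two. To pass from the second to the first, fill the unused places with $*$. Conversely, keep the challenge for $C$ if it falsifies the test of $C$, and keep the one for $A$ otherwise. The resulting test is the conjunction of the two tests.

The adjunction for $\forall_J$ is currying. For the left adjoint take $\exists_JA=(J\times U,X,\alpha(j,u,x))$. Reindexing changes only the tests, so it commutes with all these operations.

Finally, a witness of $[p]\to[q]$ amounts to an element $o$ of $1+1$, with test $p^?(o)\Rightarrow q$. This test is at most $p\Rightarrow q$, with equality when $o\ne*$. ∎

### E. Proof of Lemma 10

The space $A^\flat$ has witnesses $u:U^I$, challenges $\xi:((1+X)^U)^I$, and test $\alpha^?(i,u\,i,\xi\,i\,(u\,i))$.

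For $A\vdash A^\flat$, send a witness $u$ to the constant function with value $u$, and a challenge $\xi$ back to $\xi\,i\,u$. For $A^\flat\vdash A$, send a witness $u$ to $u\,i$, and a challenge $x$ back to the constant function with value $x$.

Let $(f,g)$ witness $A\vdash B$. The morphism $A^\flat\to B^\flat$ has forward map $u\mapsto\lambda i.\,f(i,u\,i)$. Its backward map is
$$\eta\mapsto\lambda i\,u.\begin{cases}*&\text{if }\eta\,i\,(f(i,u))=*,\\ g(i,u,y)&\text{if }\eta\,i\,(f(i,u))=y.\end{cases}$$
The required inequality follows by the same case distinction. ∎

### F. Proof of Lemma 12

By (5), $\alpha(n,u,x)$ equals "if $\mathsf{eq}(m,n)$ then $\alpha(m,u,x)$ else $\alpha(n,u,x)$". Hence $\mathsf{eq}(m,n)\wedge\alpha(m,u,x)\le\alpha(n,u,x)$, which gives Leibniz's law.

For induction it suffices to treat the rule, since side hypotheses can be absorbed by $\to$. We omit parameters. Suppose that $u_0$ witnesses the validity of $A(0)$ and that $(f,g)$ witnesses $A(n)\vdash A(n+1)$. Define
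$$u_{n+1}=f(n,u_n),\qquad b_n=\lambda x.\,\alpha(n,u_n,x),\qquad T_n(c)=\lambda x.\,c^?(g(n,u_n,x)).$$
Write $\top$ for the constantly true element of $2^X$. Then $b_0=\top$ and $T_n(b_n)\le b_{n+1}$. The operation $T_n$ is monotone and preserves $\top$.

Define $c_0=\top$ and $c_{n+1}=b_{n+1}\wedge T_n(c_n)$. By cases on $n$, we have $c_n\le b_n$. Therefore $T_n(c_n)\le b_{n+1}$, and so $c_{n+1}=T_n(c_n)$. The constant $\top$ satisfies the same recursion. By uniqueness $c_n=\top$, and hence $b_n=\top$. ∎

### G. Proof of Proposition 14

Consider the untyped $\lambda$-terms coded in $M$. The objects of $\mathbf{Per}(M)$ are the PERs on these terms which are closed under $\beta$-conversion and definable, with parameters, in the language of $\mu\mathsf{PA}$. Morphisms are maps between quotients tracked by a term of $M$. The usual constructions make this category bicartesian closed.

Call a functor definable if it satisfies two conditions:

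- its action on objects is given by a formula which is positive in the covariant arguments and negative in the others;
- its action on trackers is given by one term, independent of the objects.

The basic functors are definable, and definability is preserved by composition.

Order pairs of PERs by $(R,S)\le(R',S')$ iff $R\subseteq R'$ and $S'\subseteq S$. A definable endofunctor $F$ of $\mathcal D$ is monotone. Precompose it with the positive operation sending a relation to the $\beta$-closed PER it generates. Then $\mu\mathsf{PA}$ provides a greatest fixed point $D=(U,X)$, by one positive induction on $X$ and the complement of $U$. It is a pair of PERs, being a value of $F$. We show that it is a final coalgebra, with the identity as structure map.

*Existence.* Let $c:C\to F(C)$ be a coalgebra, and let $\phi$ be the action of $F$ on pairs of trackers. The fixed point theorem of the $\lambda$-calculus gives a pair of terms $r=(h,k)$ with $r=_\beta\phi(r)\circ c$. Let $Z$ be the least pair such that $r$ tracks a morphism $C\to Z$. Its first component is generated by the image under $h$, and its second is the inverse image under $k$. Then $\phi(r)\circ c$, and hence $r$, tracks a morphism $C\to F(Z)$. So $Z\le F(Z)$, which gives $Z\le D$. Thus $r$ tracks a coalgebra morphism $C\to D$.

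*Uniqueness.* Let $r'=(h',k')$ track another one. Let $Z\ge D$ be the least pair such that $r$ and $r'$ are equal as morphisms $C\to Z$. Its first component is generated by $U$ and the pairs $(h\,b,h'b)$, for $b$ in the domain of the first component of $C$. Its second is the part of $X$ on which $k$ and $k'$ agree. Then $\phi(r)\circ c$ and $\phi(r')\circ c$ are equal as morphisms into $F(Z)$. Since $D=F(D)\le F(Z)$, so are $r$ and $r'$. Hence $Z\le F(Z)$, so $Z=D$ and the two morphisms coincide.

Taking $F(R,S)=(G(R),0)$ and $F(R,S)=(1,G(S))$ gives the final coalgebra and the initial algebra of a definable $G$. Their defining formulas have the correct polarities in the parameters. The fixed point term above gives their uniform action on morphisms. So $\mathbf{Per}(M)$ is $\mu$-closed.

For Example 3, note that $X$ is the least PER closed under $F^-(U,\_)$. Indeed, if $X'$ is another one, then $(U,X\cap X')$ is a post-fixed point of $F$. The same argument therefore proves its initiality, without a further inductive definition.

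Finally, by induction and the Church–Rosser theorem in $M$, every class of $N$ contains exactly one numeral. By their recursion equations and induction in $M$, the primitive recursive symbols act on numerals as they do in $M$. ∎
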